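\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}{Proposition}[section]

\def\mn{\medskip\noindent}
\def\Z{\mathbf{Z}}
\def\PP{\mathbf{P}}
\def\EE{\mathbf{E}}
\def\cP{\mathcal{P}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}

\begin{document}

\title{Coexistence in the Two and Three \\ Species Colicin Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In the colicin model, strains that make a toxin compete for space
with a sensitive strain that breeds faster. In 2009 Durrett asked for
proofs that two producers can coexist with the sensitive strain, and
that a single producer cannot. We prove the first statement and
disprove the second, in every dimension, when a weak interaction of
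large but finite range is added to the nearest neighbor one. The
second statement also fails with equally weighted neighbors: for the
nearest neighbor model in high dimensions, and for a suitable finite
neighborhood in the plane.
\end{abstract}

\section{Introduction}

The colicin model was introduced by Durrett and Levin (1997) to
describe competition among strains of {\it E. coli}. Each site of
$\Z^d$ is vacant (state 0) or holds one individual. Types 1 and 2
produce a toxin, and type 3 is sensitive to it. Let $p$ be a symmetric
probability distribution with finite support, and let
$f_i(x)=\sum_y p(y-x)1\{\xi(y)=i\}$ be the fraction of neighbors of
$x$ that have type $i$. The process $\xi_t$ has the following rates:
$$
\begin{array}{ll}
0\to i \ \text{ at rate } \beta_i f_i, & i=1,2,3,\\
i\to 0 \ \text{ at rate } 1, & i=1,2,\\
3\to 0 \ \text{ at rate } 1+\gamma_1f_1+\gamma_2f_2 .
\end{array}
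$$
Making toxin is costly, so $\beta_1<\beta_2<\beta_3$ and
$\gamma_1>\gamma_2$. The two species model is obtained by starting
with no 2's. We say that a collection of types {\it coexist} if there
is a translation invariant stationary distribution under which, almost
surely, each of them occupies infinitely many sites.

The mean-field ODE predicts no coexistence. If $u_i$ is the density
of type $i$, then $\beta_1^{-1}\log u_1-\beta_2^{-1}\log u_2$ has
derivative $\beta_2^{-1}-\beta_1^{-1}<0$, so the 2's eliminate the 1's
whatever the 3's do. With two species, an interior fixed point is
unstable. On the square lattice, however, Durrett and Levin's
simulations showed all three types persisting, and Kerr, Riley,
Feldman, and Bohannan (2002) saw the same effect of spatial structure
in the laboratory. Two of the nine open problems in Durrett's (2009)
Wald lecture concern this model. His Problem 8 is to prove that the
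three species can coexist. His Problem 6 is to prove that the two
species cannot, when the producer has the smaller birth rate. We know
of no earlier solution to either one.

Our approach comes from the work of Durrett and Jung (2007) on the
contact process on small worlds. In their model a site has one strong
connection and many weak ones. As the range $m$ of the weak
connections grows, births along them land in fresh territory. The
process then behaves like a branching random walk in which the strong
edges remain visible, so it escapes the mean-field description. We
let the strong edges be those of $\Z^d$, and take
\begin{equation}\label{kernel}
p(y)=\frac{1}{2d+\sigma}\left(1\{\|y\|_1=1\}
+\sigma\,\frac{1\{0<\|y\|_\infty\le m\}}{(2m+1)^d-1}\right).
\end{equation}
The same $p$ is used for all births and both toxins.

\begin{theorem}\label{three}
Let $d\ge1$ and $\sigma_0>0$. There are $0<\sigma<\sigma_0$, rates
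$\beta_1<\beta_2<\beta_3$ and $\gamma_1>\gamma_2>0$, and $m_0$, so that
for all $m\ge m_0$ the three types coexist in the model with kernel
(\ref{kernel}). For each such $m$ this remains true for all nearby
rates.
\end{theorem}

\begin{theorem}\label{two}
For the same parameters, the 1's and 3's coexist in the two species
model.
\end{theorem}

The reasons are as follows. A 1 clears the 3's from its nearest
neighbors, so the 1's spread like a contact process when there are no
2's. They leave small holes. The 3's find these by long range births,
and a few adjacent 3's can hold a hole by replacing one another
quickly. The 2's live on the vacancies that the 1's create. If they
make the 1's rare, then the 3's fill the vacancies, the 2's decline,
and the 1's recover.

In Section \ref{limit} we define the {\it profiles}, which are the
possible limits of the densities as $m\to\infty$ with space scaled by
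$m$. Let $U_i(X,t)$ be the limiting density of type $i$ in the cube
$X+[-1,1]^d$. Both theorems will follow from the next result and a
block construction.

\begin{prop}\label{perm}
For the rates chosen in Section \ref{invasion} there is an
$\epsilon_0>0$ with the following property. If all three types are
present in a profile, then $\liminf_{t\to\infty}U_i(X,t)>\epsilon_0$
for $i=1,2,3$, uniformly for $X$ in compact sets. If only types 1 and
3 are present, the same holds for $i=1,3$.
\end{prop}

One might suspect that Theorem \ref{two} depends on giving neighbors
unequal weights. Our last result shows that it does not.

\begin{theorem}\label{equal}
In each of the following cases there are $\beta_1<\beta_3$ and
$\gamma_1$ for which the two species model has coexistence.

\noindent $(a)$ $p$ is uniform on the nearest neighbors in $\Z^d$, and
$d$ is large.

\noindent $(b)$ $p$ is uniform on a suitable finite symmetric subset
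of $\Z^2$ that contains the four nearest neighbors.
\end{theorem}

\noindent Part (b) is deduced from the proof of (a) by viewing $\Z^d$
as a covering space of the plane with long range edges, in the way
that Durrett and Jung use their big world.

We should say what is not proved. None of our results applies to the
four neighbor model on $\Z^2$ that was simulated, and for three species
we need the unequal weights in (\ref{kernel}). Our rates are extreme.
By Theorem \ref{two} they also do not give a pure rock-paper-scissors
relationship, since the 1's fail to exclude the 3's.

Neuhauser (1992) proved that without toxin, when the death rates and
neighborhoods are equal, the type with the larger birth rate wins. See
Lanchier (2024) for rigorous work on this and related competition
models. We claim no novelty for the survival of a producer with a very
strong toxin. Durrett and Swindle (1991) and Chan and Durrett (2006)
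proved that a species can live in the gaps left by a superior
competitor. In the first paper one type can give birth onto the other,
while in the second there are forest fires and two dispersal kernels.
Passing from invasion conditions to coexistence by a block construction
is the method of Durrett (2002) and Durrett and Lanchier (2008), where
the conditions are read off from the ODE. Our conditions instead count
the offspring of a whole colony, as in the household epidemics of Ball,
Mollison, and Scalia-Tomba (1997). The compactness argument in Lemma
\ref{persist} is borrowed from persistence theory, see Hutson (1984)
and Butler, Freedman, and Waltman (1986).

\section{The Large Range Limit}\label{limit}

Let $\Lambda_R=[-R,R]^d\cap\Z^d$ and $Q=[-1,1]^d$. We construct the
process from independent Poisson processes of {\it marks} at each site
$x$. Death marks come at rate 1, birth marks of type $i$ at rate
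$\beta_i$, and toxin marks of type $i$ at rate $\gamma_i$. A birth or
toxin mark has a {\it source} $y$, chosen with probability $p(y-x)$,
and is {\it effective} if $y$ has the type of the mark. A death mark
empties $x$. An effective birth mark fills $x$ if it is vacant. An
effective toxin mark empties $x$ if it holds a 3.

For the kernel (\ref{kernel}), a mark is {\it short} or {\it long}
according to which of the two terms produced its source. Put
$$
b_i=\beta_i/(2d+\sigma),\qquad c_i=\gamma_i/(2d+\sigma).
$$
These are the rates of the short marks with a given source. The long
marks have rates $\sigma b_i$ and $\sigma c_i$. Let $g_i(x)$ be the
fraction of the sites $y$ with $0<\|y-x\|_\infty\le m$ that have type
$i$. We get the same Markov process if each long mark carries a uniform
{\it label} in $[0,1]$ in place of a source, and is effective when its
label is less than $g_i(x)$.

Fix $\sigma$ and the rates. We call $u=(u_0,\ldots,u_3)$ a {\it
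profile} if there are a sequence $m\to\infty$ and initial distributions
along which
$$
m^{-d}\sum_x\varphi(x/m)1\{\xi_t(x)=i\}\to\int\varphi(X)u_i(X,t)\,dX
$$
in probability, for all $i$, all $t\ge0$, and all continuous $\varphi$
with compact support. Let $U_i(X,t)$ be the average of $u_i(\cdot,t)$
over $X+Q$. For a profile $v$ we write $V_i$. Along the sequence,
$g_i(x)-U_i(x/m,t)\to0$ in probability, uniformly for $(x/m,t)$ in
compact sets. We give the set $\cP$ of profiles the topology of weak*
convergence in $L^\infty$ at each time. Convergence in $\cP$ implies
locally uniform convergence of the $U_i$. Let $\theta_t$ be the shift
in time.

\begin{lemma}\label{lln}
Any sequence of nonrandom initial states with $m\to\infty$ has a
subsequence that converges to a profile. The space $\cP$ is compact and
metrizable. The time shifts and the spatial translations map it
continuously into itself.
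\end{lemma}

\begin{proof}
To form the {\it influence set} of $(x,t)$, start with $x$, work
backwards to time 0, and add the source of each mark found at a site
already in the set. The marks found and the initial state determine
$\xi_t(x)$. Their number is dominated by a branching process whose rate
does not depend on $m$. If two influence sets involve at most $S$ marks
each and start more than $2S$ apart, they can meet only if a long
source falls within $2S$ of a site already used. This has probability
$O(S^{d+2}m^{-d})$. Since disjoint influence sets use independent
marks, the variance of the sum above tends to 0, uniformly in the
initial state.

The flip rates are bounded independently of $m$, so the functions
$t\mapsto\PP(\xi_t(x)=i)$ have a common Lipschitz constant. The
Arzel\`a--Ascoli theorem gives the subsequence, and shows that $\cP$ is
relatively compact. It is closed by a diagonal argument. The last
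assertion is immediate from the definition.
\end{proof}

Let $\mu=1+\gamma_1+\gamma_2$. Applying the generator and passing to
the limit, we find that almost everywhere, for $i=1,2,3$,
\begin{align}
\partial_tu_i&\ge\sigma b_iU_iu_0-\mu u_i,\label{low}\\
\partial_tu_i&\le\min\{\beta_iu_0,\ 2db_iu_i+\sigma b_iU_i\}-u_i,\label{up}\\
\partial_tu_0&\ge1-(1+\beta_*)u_0,\label{vac}
\end{align}
where $\beta_*$ is at least as large as the birth rate of every type
present. In (\ref{low}) we may replace $\mu$ by 1 if $i\le2$, and by
$1+\gamma_2$ if $u_1\equiv0$.

If $u_i(\cdot,0)=0$ then (\ref{up}) gives $u_i\equiv0$. Let $\cF_i$ be
the set of such profiles. Otherwise $U_i(X,t)>0$ for all $X$ and all
$t>0$. Indeed, by (\ref{low}) and (\ref{vac}), if $U_i$ is positive on
an open set $O$ at one time, it is positive on $O+Q$ at all later
times. So the continuous function
$$
\Phi_i(u)=\min\{U_i(X,s):X\in Q,\ 1\le s\le2\}
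$$
vanishes exactly on $\cF_i$. By (\ref{low}),
\begin{equation}\label{decay}
\Phi_i(\theta_tu)\ge e^{-\mu t}\Phi_i(u).
\end{equation}
We say that $u\in\cF_i$ is {\it $i$-invadable} if there are a
$\tau\ge1$ and a neighborhood $\cO$ of $u$ in $\cP$ so that
$\Phi_i(\theta_\tau v)\ge2\Phi_i(v)$ for all $v\in\cO$. Let $\omega(u)$
be the set of limit points of $\theta_tu$ as $t\to\infty$. It is
compact, and $\theta_t\omega(u)=\omega(u)$ for all $t$.

\begin{lemma}\label{persist}
$(a)$ Let $\cK\subset\cP$ be compact and invariant under spatial
translations. Suppose that each profile in $\cK\cap\cF_i$ is
$i$-invadable. There is an $\epsilon>0$ so that if $u\notin\cF_i$ and
$\omega(u)\subset\cK$, then $V_i\ge\epsilon$ everywhere for all
$v\in\omega(u)$.

\noindent $(b)$ If $u\in\cF_i$ and each profile in $\omega(u)$ is
$i$-invadable, then so is $u$.
\end{lemma}

\begin{proof}
(a) Cover $\cK\cap\cF_i$ by finitely many of the open neighborhoods
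$\cO_k$, with times $\tau_k\le\bar\tau$. For some $\delta>0$ the open
set $\{\Phi_i>\delta\}\cup\bigcup_k\cO_k$ contains $\cK$, and hence
contains $\theta_tu$ for $t\ge t_0$. Let $t_{n+1}=t_n+\tau_k$ if
$\theta_{t_n}u$ lies in some $\cO_k$, and $t_{n+1}=t_n+1$ otherwise.
Then
$$
\Phi_i(\theta_{t_{n+1}}u)\ge\min\{2\Phi_i(\theta_{t_n}u),\,e^{-\mu}\delta\}.
$$
With (\ref{decay}) this gives
$\liminf\Phi_i(\theta_tu)\ge\delta e^{-\mu(1+\bar\tau)}$. Apply this
to all the spatial translates of $u$.

(b) Cover $\omega(u)$ in the same way. For $t\ge t_0$ the orbit stays
in $\bigcup_k\cO_k$, and we define $t_n$ as before. Pick $n\ge1$ with
$2^ne^{-\mu t_0}\ge2$. If $v$ is close to $u$, it visits the same sets
$\cO_k$ at times $t_0,\ldots,t_{n-1}$, so
$\Phi_i(\theta_{t_n}v)\ge2\Phi_i(v)$.
\end{proof}

\section{Invasion by a Rare Type}\label{invasion}

We will use a standard fact about oriented site percolation on the
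points $(j,n)$ with $j+n$ even and $n\ge0$. Let $W_n$ be the set of $j$
so that $(j,n)$ is reached from a nonempty initial set $W_0$ by a path
whose sites on levels $0,\ldots,n-1$ are open. For each $k$ there is an
$\eta_k>0$ so that if the sites are $k$-dependent and each is closed
with probability at most $\eta_k$, then
\begin{equation}\label{op}
\liminf_{n\to\infty}\PP(0\in W_{2n})\ge0.9 .
\end{equation}
See Durrett (1984) for independent sites, and Liggett, Schonmann, and
Stacey (1997) for the reduction to that case. By Fatou's lemma
(\ref{op}) extends to a random $W_0$ independent of the sites. It also
implies that $\EE|W_{2n}|\to\infty$.

Our parameters are a fixed large $b_1$ and
\begin{equation}\label{rates}
\sigma=N^{-8},\quad b_2=N^9,\quad b_3=N^{18},\quad c_1=N^{19},\quad\gamma_2=1,
\end{equation}
where $N$ is large depending on $d$, $b_1$, and $\sigma_0$. To choose
$b_1$, let $x=je_1$. Call $(j,n)$ open if the following happen during
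$[nh,(n+1)h]$. There is no death mark at $x$ or $x\pm e_1$. At each of
$x\pm e_1$ there is a short toxin mark of type 1 with source $x$,
followed by a short birth mark of type 1 with source $x$, with no birth
mark of type 3 there in between. If $(j,n)$ is open, $x$ has type 1 at
time $nh$, and no 2's are nearby, then $x\pm e_1$ have type 1 at time
$(n+1)h$. These events are 2-dependent. Take $h$ small and then $b_1>1$
large. Since $c_1/\beta_3\to\infty$, (\ref{op}) applies for all large
$N$. We call this the {\it producer percolation}.

Let $\cE_j$ be the set of profiles in which no type other than $j$ is
present. With $j$ fixed, call the other two types {\it foreign}. The
next lemma is the comparison with a branching process. Long range
births of a rare type start colonies that do not meet, so it is enough
to compute the mean size of one colony.

\begin{lemma}\label{colony}
Let $i\ne j$ and $\tau\ge1$, and fix $R$. Suppose that for $s\in[1,2]$
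and $t\in[\tau+1,\tau+2]$ there are random sets
$Z_{s,t}\subset\Lambda_R$, determined by the marks in
$\Lambda_R\times[0,t]$ other than the foreign long marks, with
$$
\sigma b_i\,\EE|Z_{s,t}|\ge2^{d+2}.
$$
Suppose that all sites of $Z_{s,t}$ have type $i$ at time $t$ whenever
the following holds:

\noindent $(*)$ the only effective foreign long mark in
$\Lambda_R\times[0,t]$ is a birth mark of type $i$ at $(0,s)$, and all
foreign individuals in $\Lambda_R\times[0,t]$ descend from that birth.

\noindent Then every profile in $\cE_j$ is $i$-invadable.
\end{lemma}

\begin{proof}
Let $D$ be the event that no chain of short birth marks at increasing
times leads from outside $\Lambda_{R'}$ into $\Lambda_R$ by time
$\tau+2$. Pick $R'\ge2R$ so large that
$\sigma b_i\EE(|Z_{s,t}|;D)\ge3\cdot2^d$ for all $s$ and $t$. The
profiles $v$ with $V_l<\delta$ on $2Q\times[0,\tau+2]$ for both foreign
types $l$ form a neighborhood of $\cE_j$. Fix such a $v$ and a sequence
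of processes converging to it, constructed with labels.

Call a long mark of type $l$ at $(x,s)$ {\it live} if its label is less
than $V_l(x/m,s)$. The live foreign marks form Poisson processes,
independent of $\xi_0$ and of the marks that determine $Z_{s,t}$ and
$D$. In a space-time box of fixed size around a point of $mQ$, the live
marks and the effective long marks agree with probability $1-o(1)$.

Call a live birth mark of type $i$ at $(x,s)\in mQ\times[1,2]$ {\it
lone} if there is no other live foreign mark in
$(x+\Lambda_{R'})\times[0,t]$, there is no foreign individual in
$x+\Lambda_{R'}$ at time 0, and the translate of $D$ occurs. When the
live and effective marks in this box agree, the translate of $(*)$
holds. Different lone marks are more than $2R$ apart, so their sets
$Z_{s,t}$ are disjoint.

Live birth marks of type $i$ arrive at rate at least
$\sigma b_i\Phi_i(v)$ at each point of $mQ\times[1,2]$. The condition on
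$\xi_0$ excludes an expected fraction at most
$2\delta|\Lambda_{R'}|+o(1)$ of the sites in $mQ$. For $X\in Q$, a
fraction at least $2^{-d}$ of $X+Q$ lies in $Q$. Adding the colonies of
the lone marks and letting $m\to\infty$,
$$
V_i(X,t)\ge\bigl(2^{-d}-2\delta|\Lambda_{R'}|\bigr)\,e^{-C\delta}\cdot3\cdot2^d\,\Phi_i(v),
$$
where $C$ does not depend on $\delta$. For small $\delta$ the
right-hand side is at least $2\Phi_i(v)$.
\end{proof}

\begin{lemma}\label{inv}
The profiles in $\cE_1$ and $\cE_2$ are 3-invadable. Those in $\cE_3$
are 1-invadable.
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma \ref{colony} in the three cases.

\mn {\it The 3's invade $\cE_1$.} Take $\tau=1$ and $R=3$. Let $A$ be
the event that each site of $\Lambda_3$ has a death mark in $[0,1]$ and
no birth mark of type 1 in $[0,t]$. Its probability is bounded below
independently of $N$. On $A$ there are no 1's in $\Lambda_3$ during
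$[1,t]$. So under $(*)$ the birth at $(0,s)$ succeeds, and a 3 in
$\{0,e_1,2e_1\}$ can be killed only by a death mark or a long toxin
mark of type 1. Call these marks {\it threats}. On the three sites they
have total rate $3(1+N^{11})$. Start a 3 at $(0,s)$, let every threat
kill, and use only the short birth marks of type 3 among the three
sites. Let $Z_{s,t}$ be the resulting set at time $t$ if $A$ occurs,
and empty otherwise.

Cut the time after $s$ into slots of length $N^{-17}$. With probability
$1-O(1/N)$, independently of $A$, the following hold up to time 3.
\begin{itemize}
\item Each slot has birth marks $0\to e_1$, $e_1\to2e_1$,
$2e_1\to e_1$, $e_1\to0$ in this order. A given slot fails with
probability at most $4e^{-N/4}$.
\item The first slot has no threat, and no three consecutive slots
contain three threats. A given triple fails with probability
$O(N^{-18})$.
\end{itemize}
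A slot without threats that begins with at least one 3 ends with three.
Between two such slots there are at most two threats, so
$Z_{s,t}\ne\emptyset$. Thus $\EE|Z_{s,t}|\ge\PP(A)/2$, while
$\sigma b_3=N^{10}$.

\mn {\it The 3's invade $\cE_2$.} Take $\tau=1$ and $R=1$. Consider the
death marks and the birth marks of type 2 at the origin before time
$s$. Let $Z_{s,t}=\{0\}$ if the last of these is a death mark, and the
origin has no death mark or toxin mark of type 2 in $[s,t]$. Otherwise
let it be empty. Then
$$
\sigma b_3\EE|Z_{s,t}|\ge N^{10}\cdot\frac{1-e^{-1}}{1+\beta_2}\cdot e^{-4},
$$
which is of order $N$.

\mn {\it The 1's invade $\cE_3$.} As in the last case, the marks before
time $s$ force the origin to be vacant with probability at least
$(1-e^{-1})/(1+\beta_3)$. On that event run the producer percolation
from $(0,s)$ to the last even level $2n$ before time $t$. Let $Z_{s,t}$
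consist of the sites reached that have no death mark in the remaining
time. Then
$$
\EE|Z_{s,t}|\ge\frac{1-e^{-1}}{1+\beta_3}\,e^{-2h}\,\EE|W_{2n}|.
$$
With $N$ fixed, this tends to infinity as $\tau\to\infty$. Take $\tau$
large, and then $R$ large enough to contain the sites used.
\end{proof}

\begin{lemma}\label{inv2}
A profile $u\in\cF_2$ is 2-invadable if $u\in\cE_1$, or if
$u_1\ge0.8$ almost everywhere.
\end{lemma}

\begin{proof}
In both cases $\int_1^2u_0(Y,s)\,ds\ge1/(4\beta_1)$ for almost every
$Y$. In the first this follows from (\ref{vac}). In the second we
integrate $\beta_1u_0\ge\partial_tu_1+u_1$. For any profile $v$,
$X\in Q$, and $t\in[2,3]$, (\ref{low}) and $\sigma b_2=N$ give
$$
V_2(X,t)\ge e^{-2}N\,\Phi_2(v)\,2^{-d}\int_{Q\cap(X+Q)}\int_1^2v_0(Y,s)\,ds\,dY .
$$
If $v$ is close to $u$, the double integral is at least $1/(8\beta_1)$
for all $X\in Q$. The result follows with $\tau=1$ if $N$ is large.
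\end{proof}

We also need to know what happens when one type is missing.

\begin{lemma}\label{exclude}
Let $(i,j)$ be $(1,2)$ or $(2,3)$. If type $j$ is present in $u$ and
the type other than $i$ and $j$ is absent, then
$\omega(u)\subset\cE_j$.
\end{lemma}

\begin{proof}
Here all death rates are at most 2, and $b_i/(\sigma b_j)=O(1/N)$. Let
$\eta$ be the infimum of $V_j(X,t)$ over all $X$, $t$, and
$v\in\omega(u)$. The profiles in $\cE_i$ are $j$-invadable by Lemmas
\ref{inv} and \ref{inv2}, so $\eta>0$ by Lemma \ref{persist}(a). For
$v\in\omega(u)$ we have
$$
\partial_tv_j\ge\sigma b_j\eta(1-v_i-v_j)-2v_j,\qquad
\partial_tv_i\le\beta_i(1-v_i-v_j)-v_i .
$$
The corresponding linear system is cooperative in $(v_j,-v_i)$ and has
an attracting fixed point. Every member of $\omega(u)$ is the shift by
an arbitrarily large time of another member, so $v_j$ is bounded below
by its value at the fixed point. Hence
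$$
\eta\ge\frac{\sigma b_j\eta}{\sigma b_j\eta+2+2\beta_i},
$$
which for large $N$ implies $\eta\ge1/2$. Put $\kappa=\sigma b_j/2$.
Then $\partial_tv_0\le2-\kappa v_0$, so $v_0\le2/\kappa$ throughout
$\omega(u)$.

Let $a$ be the supremum of $\|v_i\|_\infty$ over $v\in\omega(u)$. Fix
$v\in\omega(u)$. Along a further subsequence, let $y(X,t)\le2d$ be the
limiting expected density of ordered nearest neighbor pairs in the
states $(i,0)$. Births of type $i$ occur with density
$$
B=b_iy+\sigma b_iV_iv_0\le b_iy+2b_ia/\kappa ,
$$
and $\partial_tv_i=B-v_i$. A pair is created by a death next to an $i$
or by the birth of an $i$. It is destroyed at rate at least $\kappa$.
Therefore, for large $N$,
$$
\partial_ty\le4da+2dB-\kappa y\le5da-\kappa y/2 .
$$
As $t\to\infty$ we get $y\le10da/\kappa+o(1)$, and then
$v_i\le(10d+2)b_ia/\kappa+o(1)$, uniformly in $X$ and $v$. For large
$N$ this gives $a\le a/2$, so $a=0$.
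\end{proof}

\begin{lemma}\label{dense}
If $u\in\cF_2$ and $U_1\ge\epsilon>0$ everywhere, then
$u_1(\cdot,t)\ge0.8$ almost everywhere for all large $t$.
\end{lemma}

\begin{proof}
Independently and with positive probability, each site has exactly two
marks in $[0,1]$: a death mark followed by a long birth mark of type 1
with label less than $\epsilon/2$. Outside an event of probability
$o(1)$, such a site has type 1 at time 1. Use these sites as $W_0$ for
the producer percolation started at time 1. By (\ref{op}) there is an
$n$, depending only on $\epsilon$ and the rates, with
$\PP(0\in W_{2n})\ge0.8$. This event involves a space-time box of fixed
size. Since $u_2\equiv0$, the expected fraction of its translates that
contain a 2 tends to 0 in any bounded region of the scaled space. So
$u_1(\cdot,1+2nh)\ge0.8$. Now apply this to each $\theta_tu$.
\end{proof}

\section{Proofs of Theorems \ref{three} and \ref{two}}\label{blocks}

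\begin{proof}[Proof of Proposition \ref{perm}]
We treat the types in the order 3, 1, 2.

Let $u\in\cF_3$. Either $u\in\cE_1$, or $\omega(u)\subset\cE_2$ by Lemma
\ref{exclude}. In both cases $u$ is 3-invadable, by Lemmas \ref{inv}
and \ref{persist}(b). Lemma \ref{persist}(a) with $\cK=\cP$ gives an
$\epsilon_3>0$. Whenever type 3 is present in $u$, the set $\omega(u)$
lies in $\cK_3=\{v:V_3\ge\epsilon_3\text{ everywhere}\}$.

Let $u\in\cK_3\cap\cF_1$. Then $\omega(u)\subset\cE_3$ by Lemma
\ref{exclude}, so $u$ is 1-invadable. Lemma \ref{persist}(a) with
$\cK=\cK_3$ gives an $\epsilon_1>0$. Whenever types 1 and 3 are present
in $u$, the set $\omega(u)$ lies in
$\cK_1=\{v:V_1\ge\epsilon_1\text{ everywhere}\}$. This proves the
statement for two species.

Finally let $u\in\cK_1\cap\cF_2$. By Lemma \ref{dense}, each
$v\in\omega(u)$ has $v_1\ge0.8$. So $u$ is 2-invadable, by Lemmas
\ref{inv2} and \ref{persist}(b). One more use of Lemma
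\ref{persist}(a), with $\cK=\cK_1$, completes the proof.
\end{proof}

To return to the particle system we use the comparison theorem in
Section 4 of Durrett (1995), combined with (\ref{op}).

\mn {\bf Block construction.} {\it For each $k$ there is an
$\eta_k'>0$ with the following property. Let $H$ be a set of
configurations that depends on finitely many sites, and let $L$ and $T$
be given. Suppose that for each $\xi\in H$ there is an event $G_\xi$ of
probability at least $1-\eta_k'$, determined by the marks at sites with
$|x_1|\le kL$ during $[0,T]$, on which $\xi_0=\xi$ implies that $\xi_T$
lies in both translates of $H$ by $\pm Le_1$. If $\xi_0$ almost surely
lies in a translate of $H$ by some multiple of $2Le_1$, then
$\liminf_n\PP(\xi_{2nT}\in H)\ge0.9$.}

\begin{lemma}\label{stat}
Suppose that $\xi_0$ is translation invariant, and that for some $R$
and $T$ the probability that $\Lambda_R$ contains all the types in a
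given collection at time $2nT$ has a positive lower limit. Then these
types coexist.
\end{lemma}

\begin{proof}
With positive probability $\Lambda_R$ has no marks in the next unit of
time. So a limit $\nu$ of time averages of the law of $\xi_t$ gives
positive mass to the event $E$ that all the types are present. By the
Feller property $\nu$ is stationary, and it is translation invariant.
An absent type never returns, so $E$ is almost surely invariant and
$\nu(\cdot\mid E)$ is stationary. By translation invariance, a type
that is present occupies infinitely many sites.
\end{proof}

\begin{proof}[Proof of Theorems \ref{three} and \ref{two}]
We first make Proposition \ref{perm} uniform. Let $\Phi=\min_i\Phi_i$.
If $\cK\subset\{\Phi>0\}$ is compact, a finite cover gives a $T(\cK)$ so
that every $u\in\cK$ has $\Phi(\theta_tu)>\epsilon_0$ for some
$t\in[1,T(\cK)]$. Apply this to $\cK_0=\{\Phi\ge\epsilon_0\}$. By
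(\ref{decay}), an orbit that has entered $\cK_0$ satisfies
$\Phi\ge3\epsilon$ from then on, where
$3\epsilon=\epsilon_0e^{-\mu T(\cK_0)}$. Apply it again to the compact
set on which $U_i(0,0)\ge\epsilon$ for all $i$. We obtain a $T$ so that
every profile in that set has
\begin{equation}\label{pile}
U_i(X,T)\ge3\epsilon\qquad\text{for all $X\in Q$ and all $i$.}
\end{equation}

Let $L=m$ and $H=\{g_i(0)\ge\epsilon\text{ for }i=1,2,3\}$. Choose $k$
so that, for all $m$ and $x\in2mQ$, the influence set of $(x,T)$ leaves
$\Lambda_{km}$ with probability less than $\epsilon$. Let $G_\xi$ be the
following event for the process started from $\xi$. For each $i$ and
each sign, a fraction at least $\epsilon$ of the sites counted in
$g_i(\pm me_1)$ have type $i$ at time $T$ and have influence sets
inside $\Lambda_{km}$. This is determined by the marks in
$\Lambda_{km}$.

We claim that $\inf_{\xi\in H}\PP(G_\xi)\to1$ as $m\to\infty$. If not,
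Lemma \ref{lln} gives a sequence of exceptions that converges to a
profile, and this profile satisfies (\ref{pile}). By the variance bound
in the proof of that lemma, the fraction of the sites in question whose
influence sets leave $\Lambda_{km}$ is less than $3\epsilon/2$ with
probability tending to 1. So $\PP(G_\xi)\to1$ along the sequence, a
contradiction.

Start from a product measure that gives every state positive
probability. The block construction and Lemma \ref{stat} give
coexistence for large $m$. For fixed $m$, the law of the marks in
$\Lambda_{km}\times[0,T]$ is continuous in the rates in total
variation, so the conclusion holds for nearby rates. For Theorem
\ref{two}, repeat the argument in $\cF_2$ with $i=1,3$.
\end{proof}

\section{Equally Weighted Neighbors}

In this section we prove Theorem \ref{equal}. Until the last step $p$
is uniform on the $M=2d$ nearest neighbors in $\Z^d$, and
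$$
\beta_1=1+3/M .
$$
Griffeath (1983) showed that for $d\ge3$ the critical total birth rate
of the contact process is at most $1/(1-2\pi_d)$, where $\pi_d\sim1/M$
is the return probability of simple random walk. So the 1's alone are
supercritical for large $d$. The plan is to show that they are sparse
enough to leave a route for the 3's, whatever the value of $\gamma_1$,
and then to take $\gamma_1$ large.

Extend the marks to negative times. A {\it dual path} runs backwards in
time, avoids death marks, and may step from a birth mark of type 1 to
its source. Let $\xi_0(x)=1$ if there is an infinite dual path from
$(x,0)$, and $\xi_0(x)=3$ otherwise. Then every 1, at any time, has an
infinite dual path. Call a step {\it planar} if it is along one of the
first two axes, and let $K=\lceil\log_2\log_2M\rceil+4$.

\begin{lemma}\label{dual}
For large $M$, the probability that some dual path from a given point
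lasts for time $M/2$ or makes $K$ planar steps is at most $11/M$.
\end{lemma}

\begin{proof}
When two paths meet, keep one with the larger number of planar steps.
What remains is dominated by a branching process with birth rate
$\beta_1$ and death rate 1, in which a birth is planar with probability
$r=4/M$. This survives to time $t$ with probability at most
$(\beta_1-1)+1/t$, which is $5/M$ when $t=M/2$.

Let $a_j$ be the probability that some line of descent has $j$ planar
births, with $a_0=1$. The number of children is geometric, so
$$
\frac{a_j}{1-a_j}=\beta_1\bigl[(1-r)a_j+ra_{j-1}\bigr].
$$
With $w_j=Ma_j$ this gives $w_j^2\le3w_j+5(w_{j-1}-w_j)$. As long as
$w_j>6$ we have $w_j^2\le10(w_{j-1}-w_j)$. Hence
$w_j/10\le(w_{j-1}/10)^{1/2}$ and $w_{j-1}-w_j\ge3.6$. The first
inequality gives $w_{K-4}\le20$, and the second then gives $w_K\le6$.
\end{proof}

Let $k$ be a constant to be chosen before $d$. Constants below may
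depend on $k$. Identify $\Z^2$ with the first two coordinates, and put
$$
F=\{e_a:3\le a\le k\}\cup\{e_a+e_b:3\le a<b\le k\}.
$$
Let $I$ be the set of $x=z+f$ with $z\in\Z^2$, $z_1+z_2\ge0$, and
$f\in F$. Let $\varepsilon=M^{-3}$ and $t_x=\varepsilon(x_1+x_2)$. Write
$\mathcal N_x$ for $x$ together with its neighbors, and let
$S_x=\mathcal N_x\times[t_x,t_x+2\varepsilon]$.

Follow all dual paths from $\mathcal N_x\times\{t_x\}$. Stop a path, and
call it {\it long}, when it has lasted for time $M$, made $2K$ planar
steps, or made $M^2$ steps in all. Let $\cC_x$ be the union of $S_x$
and these paths. The expected number of paths from a point that make
$M^2$ steps within time $M$ is at most
$(\beta_1M)^{M^2}/(M^2)!\le M^{-3}$. By Lemma \ref{dual} and Harris'
inequality, for large $M$,
\begin{equation}\label{q}
\PP(x\text{ has no long path})\ge(1-12/M)^{M+1}\ge q:=e^{-13}.
\end{equation}
Call $x$ {\it safe} if it has no long path, and $S_x$ has no death mark
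and no birth mark of type 1. If $x$ is safe there are no 1's in $S_x$,
so a 3 at $x$ cannot die during $[t_x,t_x+2\varepsilon]$.

Let $B_x$ be the event that $S_x$ has one of these marks, or that a long
path of $x$ meets $\cC_y$ for some $y\in I$ with $y\ne x$.

\begin{lemma}\label{meet}
$\PP(B_x)\le M^{-1/2}$ for large $M$.
\end{lemma}

\begin{proof}
In the first two coordinates $\cC_y$ stays within $\ell^1$ distance
$2K+1$ of $y$. So only $O(K^2)$ sites $y$ matter, and they have
$|t_x-t_y|<1$. Let $s_0=\log^2M$. First moment bounds show that, outside
an event of probability $O(s_0^3/M^2)$, the following hold. Neither
$S_x$ nor any of these $S_y$ has a death mark or a birth mark of type
1. No path of $x$ makes $M^2$ steps. No path of $x$ makes three planar
steps within time $2s_0$. In this case a long path of $x$ that meets
$S_y$ runs to the bottom of it, and so meets a dual path of $y$.

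Consider a path of $x$ and a path of $y$, run until they first meet.
This happens at time $\min(t_x,t_y)-s$, where either $s=0$ or one path
steps onto the other. Their total duration is $s'=2s+|t_x-t_y|\le2M$.
Let $p_s$ be the transition probability of simple random walk with jump
rate $\beta_1$. The expected number of dual paths of duration $s$ with
displacement $w$ is $e^{(\beta_1-1)s}p_s(w)$, and for disjoint paths the
expectations multiply. Since $e^{(\beta_1-1)s'}\le e^6$, the expected
number of such pairs with $s\in ds$ is at most
\begin{equation}\label{pairs}
C\sum_{x'\in\mathcal N_x}\sum_{y'\in\mathcal N_y}(p*p_{s'})(x'-y')\,ds .
\end{equation}
For $s=0$ the same bound holds with $p_{s'}$ in place of $p*p_{s'}$ and
without the $ds$.

The coordinates of the walk are independent, and each makes
$\beta_1s'/d\le5$ jumps on average. So
$\sup_wp_{s'}(w)=p_{s'}(0)\le e^{-cs'}$, and meetings with $s>s_0$
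contribute $O(M^2e^{-cs_0})$. For $s\le s_0$, both $p_{s'}(w)$ and
$(p*p_{s'})(w)$ are at most $(Cs_0/M)^{\min(\|w\|_1,2)}$. There are at
most two pairs with $x'=y'$, there are $O(M)$ with $\|x'-y'\|_1=1$, and
there are $O(M^2)$ in all. By (\ref{pairs}), the expected number of
pairs of paths meeting with $s\le s_0$ is $O(s_0^3)$.

After such a meeting, a long path of $x$ must still last for time $M/2$
or make $K$ planar steps. This depends on the marks before the meeting
time, and has probability at most $11/M$ by Lemma \ref{dual}. Summing
over $y$, we get $\PP(B_x)=O(K^2s_0^3/M)$.
\end{proof}

Divide $[t_x,t_x+\varepsilon]$ into five equal parts. Let $Y_x=1$ if in
each part $x$ has a birth mark of type 3 from each of its neighbors,
and $Y_x=0$ otherwise. Choose $\beta_3$ so that $\PP(Y_x=1)=1/2$. Then
$\beta_3>\beta_1$. The $Y_x$ are independent of each other and of the
dual paths. Let $O_x=1$, and call $x$ {\it open}, if $x$ is safe and
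$Y_x=1$. The next proof adapts the thinning argument of Liggett,
Schonmann, and Stacey (1997).

\begin{lemma}\label{dom}
For large $M$, the open sites dominate a product measure on $I$ with
density $q/4$.
\end{lemma}

\begin{proof}
For finite $S\subset I$ write $O_S=(O_y)_{y\in S}$. It is enough to show
that $\PP(x\text{ is safe}\mid O_S)\ge q/2$ whenever $x\notin S$. We use
induction on $|S|$.

The sets $\cC_y$, $y\in S$, can be found by examining only the death
marks and the birth marks of type 1 that lie on them. These marks and
the $Y_y$ determine $O_S$. Given this information, the marks of those
two kinds elsewhere are still Poisson. By (\ref{q}), the conditional
probability that $x$ has a long path avoiding these sets is at most
$1-q$. Hence
$$
\PP(x\text{ is not safe}\mid O_S)\le1-q+\PP(B_x\mid O_S).
$$
Let $S_1$ be the part of $S$ within $\ell^1$ distance $8K+4$ of $x$ in
the first two coordinates, and let $S_2$ be the rest. Then $B_x$ is
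independent of $O_{S_2}$. By induction, given fewer than $|S|$ of the
other variables, each $O_y$ equals 1 with probability in $[q/4,1/2]$.
So each value of $O_{S_1}$ has probability at least $(q/4)^{|S_1|}$
given $O_{S_2}$, and
$$
\PP(B_x\mid O_S)\le M^{-1/2}(4/q)^{|S_1|}.
$$
This is less than $q/2$ for large $M$, since
$|S_1|=O(K^2)=o(\log M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
{\it The 3's persist.} Call the sites $z+e_a$, $3\le a\le k$, the {\it
hubs} over $z\in\Z^2$. Say that $z$ is {\it good} if two conditions
hold. First, for all distinct $a,b$ there is a third index $c$ so that
$z+e_a+e_c$, $z+e_c$, and $z+e_b+e_c$ are open. Second, for $l=1,2$
there is an $a$ so that $z+e_a$ and $z+e_l+e_a$ are open. These are
increasing events. Under the product measure of Lemma \ref{dom} they
are 2-dependent, and fail with probability at most
$$
k^2\bigl(1-(q/4)^3\bigr)^{k-4}+2\bigl(1-(q/4)^2\bigr)^{k-2}.
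$$
Fix $k$ so that (\ref{op}) applies, with $z_1+z_2$ as the level. Then
take $d$ large.

On level 0 all open sites have type 3 at time 0. Suppose that $z$ and
$z+e_l$ are good, and that the open hubs over $z$ have type 3 during
$[t_z+\varepsilon,t_z+2\varepsilon]$. In the five parts of this interval
the 3's cross to a hub over $z+e_l$, and then reach every open hub over
$z+e_l$ in four more steps. They stay there for a further time
$\varepsilon$. By (\ref{op}) and translation invariance, for some $R$,
\begin{equation}\label{threes}
\liminf_{t\to\infty}\PP(\Lambda_R\text{ contains a 3 at time }t)\ge0.9 .
\end{equation}
This holds for every $\gamma_1$.

\mn {\it The 1's persist.} We use three facts about the supercritical
contact process, see Durrett and Griffeath (1982), Bezuidenhout and
Grimmett (1990), and Liggett (1999). The survival probability starting
from $\Lambda_n$ tends to 1 as $n\to\infty$. The upper invariant measure
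is mixing. There is a $c>0$ so that, almost surely on survival, for
large $t$ the process agrees on $\Lambda_{ct}$ with the one started
from all sites occupied.

Let $H$ be the set of configurations in which some translate of
$\Lambda_n$ inside $\Lambda_L$ is filled with 1's, and let $T=3L/c$.
Since the process spreads at most linearly, there is a $k'$,
independent of $n$ and $L$, with the following property. If we take $n$
and then $L$ large, then with probability at least $1-\eta'_{k'}/2$ the
contact process restricted to $\Lambda_{k'L}$, started from any one
such cube, lies in both translates of $H$ by $\pm Le_1$ at time $T$.

Now let $\gamma_1\to\infty$. With probability tending to 1, each birth
mark of type 1 in $\Lambda_{k'L}\times[0,T]$ is preceded by a toxin mark
with the same site and source, with no birth or death mark in the box
in between. On this event a 3 never blocks the birth of a 1 in the box,
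so the 1's contain the restricted contact process. The initial 1's have
the upper invariant measure, so the block construction gives
$\liminf_j\PP(\xi_{2jT}\in H)\ge0.9$ for large $\gamma_1$. Together with
(\ref{threes}) and Lemma \ref{stat}, this proves (a).

\mn {\it Passing to the plane.} Keep $d$ and the rates fixed. All the
events used above are determined by the marks in a slab
$\{x:|x_a|\le J/3\text{ for }a\ge3\}$, for some large integer $J$.
Define
$$
\psi(x)=\Bigl(x_1,\ J^{d-2}x_2+\sum_{a=3}^dJ^{a-3}x_a\Bigr),
$$
and let $p$ be uniform on the $2d$ points $\pm\psi(e_a)$ of $\Z^2$.
These include the four nearest neighbors. The map $\psi$ takes the
neighbors of $x$ bijectively to the neighbors of $\psi(x)$, and it is
one-to-one on $\{|x_a|<J/2\text{ for }a\ge3\}$. So the marks of the
planar model lift to marks in the slab with the law used above.

Define $\xi_0$ by the infinite dual paths in the plane. A dual path
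from $\psi(\mathcal N_x)$ lifts to one that stays in the slab until it
is long, so the proof of (\ref{threes}) is unchanged. The block events
for the 1's also carry over, since $\psi$ preserves the first
coordinate and their consequences hold whatever happens outside the
slab. In particular the planar contact process survives. Its upper
invariant measure is therefore nontrivial, and almost surely lies in
one of the required translates of the image of $H$. Lemma \ref{stat}
now gives (b).
\end{proof}

\section*{References}

\mn Ball, F., Mollison, D., and Scalia-Tomba, G. (1997). Epidemics with
two levels of mixing. {\it Ann. Appl. Probab.} {\bf 7}, 46--89.

\mn Bezuidenhout, C. and Grimmett, G. (1990). The critical contact
process dies out. {\it Ann. Probab.} {\bf 18}, 1462--1482.

\mn Butler, G., Freedman, H. I., and Waltman, P. (1986). Uniformly
persistent systems. {\it Proc. Amer. Math. Soc.} {\bf 96}, 425--430.

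\mn Chan, B. and Durrett, R. (2006). A new coexistence result for
competing contact processes. {\it Ann. Appl. Probab.} {\bf 16},
1155--1165.

\mn Durrett, R. (1984). Oriented percolation in two dimensions. {\it
Ann. Probab.} {\bf 12}, 999--1040.

\mn Durrett, R. (1995). Ten lectures on particle systems. {\it Lecture
Notes in Math.} {\bf 1608}, 97--201. Springer, Berlin.

\mn Durrett, R. (2002). Mutual invadability implies coexistence in
spatial models. {\it Mem. Amer. Math. Soc.} {\bf 156}.

\mn Durrett, R. (2009). Coexistence in stochastic spatial models. {\it
Ann. Appl. Probab.} {\bf 19}, 477--496.

\mn Durrett, R. and Griffeath, D. (1982). Contact processes in several
dimensions. {\it Z. Wahrsch. Verw. Gebiete} {\bf 59}, 535--552.

\mn Durrett, R. and Jung, P. (2007). Two phase transitions for the
contact process on small worlds. {\it Stoch. Proc. Appl.} {\bf 117},
1910--1927.

\mn Durrett, R. and Lanchier, N. (2008). Coexistence in host-pathogen
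systems. {\it Stoch. Proc. Appl.} {\bf 118}, 1004--1021.

\mn Durrett, R. and Levin, S. (1997). Allelopathy in spatially
distributed populations. {\it J. Theoret. Biol.} {\bf 185}, 165--172.

\mn Durrett, R. and Swindle, G. (1991). Are there bushes in a forest?
{\it Stoch. Proc. Appl.} {\bf 37}, 19--31.

\mn Griffeath, D. (1983). The binary contact path process. {\it Ann.
Probab.} {\bf 11}, 692--705.

\mn Hutson, V. (1984). A theorem on average Liapunov functions. {\it
Monatsh. Math.} {\bf 98}, 267--275.

\mn Kerr, B., Riley, M. A., Feldman, M. W., and Bohannan, B. J. M.
(2002). Local dispersal promotes biodiversity in a real-life game of
rock-paper-scissors. {\it Nature} {\bf 418}, 171--174.

\mn Lanchier, N. (2024). {\it Stochastic Interacting Systems in Life
and Social Sciences}. De Gruyter, Berlin.

\mn Liggett, T. M. (1999). {\it Stochastic Interacting Systems:
Contact, Voter and Exclusion Processes}. Springer, Berlin.

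\mn Liggett, T. M., Schonmann, R. H., and Stacey, A. M. (1997).
Domination by product measures. {\it Ann. Probab.} {\bf 25}, 71--95.

\mn Neuhauser, C. (1992). Ergodic theorems for the multitype contact
process. {\it Probab. Theory Related Fields} {\bf 91}, 467--506.

\end{document}
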